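\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathcal{F}}
\newcommand\CC{\mathcal{C}}
\newcommand\BB{\mathcal{B}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\lead{lead}
\newcommand{\eps}{\varepsilon}
\newcommand{\icv}{\leq_{\mathrm{icv}}}
\newcommand{\gst}{\geq_{\mathrm{st}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Predicting the supremum: a sharp condition\\ for the bang-bang principle}
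\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A random walk or L\'evy process $(X_t)_{0\leq t\leq T}$ is to be stopped so as to maximize the expectation of a nonincreasing convex function of the distance to its overall supremum. It is shown that stopping at time $T$ is optimal if the truncated means $\sE[(-a)\vee(X_t\wedge a)]$, $a>0$, $t\leq T$, are all nonnegative, and that stopping at time $0$ is optimal if they are all nonpositive. Nothing is assumed about moments or small jumps, and each condition is necessary if its conclusion is to hold at all sampling frequencies and all horizons up to $T$. The result contains Allaart's bang-bang theorems for skew symmetric processes, and applies to every strictly stable process. For a fixed process, an exact criterion for the optimality of waiting until the end is given as well. Finally, for a L\'evy process without negative (positive) jumps, stopping at time $0$ (at time $T$) is optimal for all such rewards if and only if the mean is nonpositive (nonnegative).

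\bigskip
{\it AMS subject classification}: 60G40, 60G50, 60G51 (primary); 60E15, 60G25 (secondary)

\bigskip
{\it Key words and phrases}: Optimal prediction; ultimate supremum; random walk; L\'evy process; increasing concave order; Spitzer's identity; Poincar\'e--Birkhoff--Witt theorem
\end{abstract}

\section{Introduction}

Let $(X_t)$ be a random walk or a L\'evy process, and write $M_t:=\sup_{0\leq s\leq t}X_s$. Given a finite horizon $T$ and a nonincreasing reward function $f$, the optimal prediction problem asks for a stopping time attaining
\begin{equation}
\sup_{\tau\leq T}\sE[f(M_T-X_\tau)].
\label{eq:objective}
\end{equation}
Its study began with Graversen et al.~\cite{GPS}, who took $X$ to be Brownian motion and $f(x)=-x^2$, and found a nontrivial stopping boundary. Convex rewards behave differently. For Brownian motion with drift and exponential $f$, Shiryaev et al.~\cite{SXZ} and Du Toit and Peskir \cite{DP} showed that $\tau\equiv 0$ or $\tau\equiv T$ is optimal, according to the sign of the drift. Yam et al.~\cite{YYZ} proved such a ``bang-bang'' principle for Bernoulli random walk, and Allaart \cite{A1} extended both results to all nonincreasing convex $f$.

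The work closest to ours is Allaart \cite{A2}. There the principle is proved for random walks whose step $\xi$ is stochastically larger or smaller than $-\xi$, and for L\'evy processes whose drift and L\'evy measure are skewed in the corresponding way. When the L\'evy measure is infinite, an additional condition on the small jumps is imposed unless $f$ is bounded and continuous. The proofs couple $X$ with a copy of $-X$ so that all increments are ordered. No such coupling exists for an asymmetric process with mean zero, and the asymmetric stable processes of index $\alpha\in(1,2)$ are left out whatever their drift.

Other work has concerned particular models or variants of the problem. Ano and Ivanov \cite{AI} treat the exponential reward for processes that can be represented as time-changed Brownian motions with drift; see also Ivanov \cite{Ivanov}. Yam et al.~\cite{YYZ2} consider benchmarks other than the maximum. Bernyk et al.~\cite{BDP} study stable processes without negative jumps for the concave rewards $f(x)=-x^p$, $p>1$. Mijatovi\'c et al.~\cite{MPM} consider exponential rewards for processes without positive jumps, with an exponentially distributed horizon. In the last two papers the optimal rule can be nontrivial.

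The purpose of this paper is to identify the condition behind the bang-bang principle. Suppose for a moment that the process is observed only at times $0$ and $t$. Stopping at once then misses the maximum by $X_t^+$, and waiting misses it by $X_t^-$. Waiting is therefore at least as good, for every nonincreasing convex $f$, exactly when the {\em truncated mean}
\begin{equation}
\mu_t(a):=\sE(X_t^+\wedge a)-\sE(X_t^-\wedge a)=\int_0^a\big[\sP(X_t>y)-\sP(X_t<-y)\big]\,dy
\label{eq:mu}
\end{equation}
is nonnegative for all $a>0$. Our main result says that these one-period problems decide the dynamic one. If $\mu_t\geq0$ for all $t\leq T$, then $\tau\equiv T$ is optimal in \eqref{eq:objective}; if $\mu_t\leq 0$ for all $t\leq T$, then $\tau\equiv0$ is optimal. The hypotheses of \cite{A2} force the integrand in \eqref{eq:mu} to have constant sign, whereas we ask this only of the integral.

Section \ref{sec:walk} proves the result for random walks (Theorem \ref{thm:walk}). The two halves are of very different difficulty. The rule $\tau\equiv T$ is handled by a short pathwise inequality, which also yields an exact criterion (Theorem \ref{thm:exact}). For the rule $\tau\equiv0$ a substitute for the monotone coupling is needed. We use the Poincar\'e--Birkhoff--Witt theorem to represent an arbitrary stopping time by a decreasing event for the Poisson process underlying Spitzer's identity, and then prove a correlation inequality which holds coefficient by coefficient.

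Section \ref{sec:levy} passes to arbitrary L\'evy processes (Theorem \ref{thm:levy}). This removes the extra small-jump condition, whose necessity was left open in \cite{A2} (Corollary \ref{cor:skew}), and settles the problem for all strictly stable processes (Corollary \ref{cor:stable}). A separate argument gives a criterion in terms of the mean alone when the jumps have one sign (Theorem \ref{thm:one-sided}).

\section{The case of a random walk} \label{sec:walk}

Let $X_0=0$ and $X_n=\xi_1+\dots+\xi_n$, where $\xi,\xi_1,\xi_2,\dots$ are i.i.d.\ real random variables. Stopping times refer to any filtration $\{\FF_n\}$ to which the walk is adapted and for which $\xi_{n+1}$ is independent of $\FF_n$. The horizon is denoted by $N$, and we put $Z_n:=M_n-X_n$.

Let $\CC$ be the class of nonincreasing convex functions $f:[0,\infty)\to\RR$. These may be unbounded below or discontinuous at $0$, and expectations are allowed to equal $-\infty$. For nonnegative random variables $A$ and $B$, the increasing concave order is defined by
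\begin{equation*}
A\icv B\quad\Longleftrightarrow\quad \sE(A\wedge a)\leq\sE(B\wedge a)\quad\mbox{for all $a>0$}.
\end{equation*}
This is equivalent to $\sE f(A)\geq\sE f(B)$ for all $f\in\CC$. Indeed, each $f\in\CC$ has the form
\begin{equation*}
f(x)=f(0)-c_0\mathbf{1}_{\{x>0\}}-c_1x-\int_{(0,\infty)}(x\wedge a)\,\pi(da)
\end{equation*}
with $c_0,c_1\geq 0$ and $\pi$ a positive measure, and $\mathbf{1}_{\{x>0\}}$ and $x$ are increasing limits of $(x\wedge a)/a$ and $x\wedge a$, respectively.

\begin{definition}
A stopping time is {\em universally optimal} if it attains the supremum in \eqref{eq:objective} for every $f\in\CC$. Equivalently, it minimizes $\sE[(M_T-X_\tau)\wedge a]$ for every $a>0$.
\end{definition}

We write $\mu_n\geq0$ if $\mu_n(a)\geq 0$ for all $a>0$, and similarly $\mu_n\leq 0$.

\begin{theorem} \label{thm:walk}
Let $X$ be any random walk, and let $N\geq1$.
\begin{enumerate}[(i)]
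\item If $\mu_n\geq0$ for all $n\leq N$, then $\tau\equiv N$ is universally optimal.
\item If $\mu_n\leq0$ for all $n\leq N$, then $\tau\equiv 0$ is universally optimal.
\item The hypothesis of (i) holds if and only if stopping at the last step is universally optimal for each of the sampled walks $(X_{jk})_{0\leq j\leq m}$, $km\leq N$. The hypothesis of (ii) holds if and only if stopping at once is universally optimal for each of them.
\end{enumerate}
\end{theorem}

In (iii), both the maximum and the stopping time are restricted to the sampling times. For the rule $\tau\equiv N$ there is also an exact criterion that does not involve sampling.

\begin{theorem} \label{thm:exact}
The rule $\tau\equiv n$ is universally optimal for the horizon $n$, for every $n\leq N$, if and only if $Z_n\icv M_n$ for every $n\leq N$.
\end{theorem}

\begin{remark}
If $\xi\gst-\xi$ in the usual stochastic order, then $X_n\gst-X_n$, and so $\mu_n\geq 0$ for all $n$. The same holds with the inequalities reversed. Thus Theorem \ref{thm:walk} contains parts (i) and (ii) of \cite[Theorem 2.1]{A2}.
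\end{remark}

\begin{example}
Let $\xi=c-\eta$, where $\eta$ is exponential with mean $1$. The steps are bounded above but not below, so $\xi\gst-\xi$ fails for every $c$. Nevertheless, $\tau\equiv N$ is universally optimal if and only if $c\geq1$. Necessity follows by taking $f(x)=-x$. Since $\mu_n$ increases with $c$, it is enough to prove sufficiency for $c=1$. The density $g$ of $X_n$ then vanishes on $(n,\infty)$, and
\begin{equation*}
\log\frac{g(y)}{g(-y)}=2y-(n-1)\log\frac{n+y}{n-y},\qquad 0\leq y<n.
\end{equation*}
This function is concave and starts from $0$ with positive slope. Hence $\mu_n''(y)=g(-y)-g(y)$ is first negative and then positive. A function on $[0,\infty)$ which is first concave and then convex, and which vanishes at $0$ and at $\infty$, is nonnegative. So $\mu_n\geq 0$.
\end{example}

The proofs use some classical fluctuation theory (see \cite{Spitzer} and \cite[Chapters XII and XVIII]{Feller}). By time reversal, $Z_n$ has the law of $\max_{k\leq n}(-X_k)$. Spitzer's identity states that, for $0<s<1$ and $\beta\geq0$,
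\begin{equation}
\sum_{n\geq0}s^n\sE e^{-\beta M_n}=\exp\Big(\sum_{n\geq1}\frac{s^n}{n}\sE e^{-\beta X_n^+}\Big).
\label{eq:spitzer}
\end{equation}
It holds also with $Z_n$ and $X_n^-$ in place of $M_n$ and $X_n^+$, and gives
\begin{equation}
\sE Z_n=\sum_{k=1}^n\frac{\sE X_k^-}{k}.
\label{eq:kac}
\end{equation}
Finally, the first ladder epoch $\zeta:=\inf\{n\geq1:X_n>0\}$ satisfies
\begin{equation}
1-\sE\big[s^\zeta e^{-\beta X_\zeta};\zeta<\infty\big]=\exp\Big(-\sum_{n\geq1}\frac{s^n}{n}\sE\big[e^{-\beta X_n};X_n>0\big]\Big).
\label{eq:baxter}
\end{equation}

\subsection{The rule $\tau\equiv N$}

As in \cite{DP} and \cite{A2}, we compare stopping now with stopping at the end, conditionally on the current distance from the maximum.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Necessity follows by comparing $\tau\equiv n$ with $\tau\equiv0$. For sufficiency, note that for $0\leq z\leq a$,
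\begin{align}
(z\vee M_n)\wedge a&=M_n\wedge a+(z-M_n)^+, \label{eq:path1}\\
(z\vee M_n)-X_n&=Z_n+(z-M_n)^+. \label{eq:path2}
\end{align}
The minimum of \eqref{eq:path2} with $a$ is at most $Z_n\wedge a+(z-M_n)^+$. Hence $Z_n\icv M_n$ implies
\begin{equation}
\sE\big[\big((z\vee M_n)-X_n\big)\wedge a\big]\leq\sE[(z\vee M_n)\wedge a].
\label{eq:compare}
\end{equation}
This is also true for $z>a$, when the right side equals $a$. Now let $\tau\leq N$ be a stopping time. Evaluated at $(n,z)=(N-\tau,Z_\tau)$, the two sides of \eqref{eq:compare} are $\sE[Z_N\wedge a\,|\,\FF_\tau]$ and $\sE[(M_N-X_\tau)\wedge a\,|\,\FF_\tau]$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}(i)]
Expand the exponential in \eqref{eq:spitzer}. This shows that the law of $M_n$ is a mixture, over the partitions $n=k_1+\dots+k_j$, of the convolutions of the laws of $X_{k_1}^+,\dots,X_{k_j}^+$. The law of $Z_n$ is the same mixture with negative parts. By hypothesis $X_k^-\icv X_k^+$ for $k\leq N$, and this order is preserved by convolution and mixing. So $Z_n\icv M_n$ for $n\leq N$, and Theorem \ref{thm:exact} applies.
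\end{proof}

\subsection{The rule $\tau\equiv 0$}

Fix $a>0$, and define
\begin{equation*}
m_n:=\sE(M_n\wedge a),\qquad \eps_n:=\max_{0\leq a'\leq a}\mu_n(a')\geq 0,\qquad r_n:=\sum_{k=1}^n\frac{\eps_k}{k}.
\end{equation*}
We shall prove a bound, valid for every walk, on how much can be gained by not stopping at once.

\begin{proposition} \label{prop:regret}
For every random walk and every stopping time $\tau\leq N$,
\begin{equation}
\sE[(M_N-X_\tau)\wedge a]\geq m_N-r_N.
\label{eq:regret}
\end{equation}
\end{proposition}

This inequality is stable under approximation of the steps. Until the last paragraph of its proof we therefore assume that {\em $\xi$ takes values in a finite set $\Sigma$, with $p_x:=\sP(\xi=x)>0$ for $x\in\Sigma$, and that $\{\FF_n\}$ is the natural filtration}. The main step is the following.

\begin{lemma} \label{lem:key}
Put $d_n:=\sE Z_n+r_n-m_n$. For every stopping time $\theta$ with values in $\{0,1,\dots,\infty\}$ and every $N\geq1$,
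\begin{equation}
\sE[-X_N-a;\,\theta>N]\leq\sum_{n=1}^N(d_n-d_{n-1})\sP(\theta>N-n).
\label{eq:key}
\end{equation}
\end{lemma}

Its proof requires some notation and three further lemmas. A {\em block system} is a countable set $\BB$ in which each element $b$ has a length $n(b)\in\{1,2,\dots\}$, a displacement $x(b)\in\RR$ and a weight $\lambda(b)>0$, such that there are finitely many blocks of each length and
\begin{equation}
\sum_{b:\ n(b)=n,\ x(b)=x}\lambda(b)=\frac{\sP(X_n=x)}{n}\qquad\mbox{for all $n$ and $x$}.
\label{eq:blocks}
\end{equation}
A {\em configuration} $\omega=(\omega_b)_{b\in\BB}$ is a finite multiset of blocks. Configurations are ordered by inclusion, and $\omega+b$ is $\omega$ with one more copy of $b$. Lengths, displacements and the marks introduced below are extended additively; for instance, $x(\omega)=\sum_b\omega_bx(b)$.

For $0<s<1$, let $\Pi_s$ be a Poisson process on $\BB$ with intensity $\lambda_s(b):=s^{n(b)}\lambda(b)$. The total intensity is $-\log(1-s)$, so
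\begin{equation}
\sP(\Pi_s=\omega)=(1-s)\,s^{n(\omega)}\prod_b\frac{\lambda(b)^{\omega_b}}{\omega_b!}.
\label{eq:poisson}
\end{equation}
Thus, if $|H(\omega)|\leq C(1+n(\omega))$, then $(1-s)^{-1}\sE H(\Pi_s)$ is a power series in $s$ converging on $(0,1)$, and its coefficients are nonnegative if $H\geq0$. All functionals below satisfy such a bound. For power series we write $P\preceq Q$ if every coefficient of $Q-P$ is nonnegative.

The first lemma trades a stopping time, which depends on the order of the steps, for a decreasing function of an unordered collection of blocks. The passage from an ideal to its leading terms in the proof is Macaulay's classical device from commutative algebra.

\begin{lemma} \label{lem:pbw}
For every stopping time $\theta$ there exist a block system and a nonincreasing $\{0,1\}$-valued function $\rho$ on its configurations such that
\begin{equation}
\frac{\sE\big[\rho(\Pi_s)\,g(x(\Pi_s))\big]}{1-s}=\sum_{n\geq0}s^n\sE[g(X_n);\,\theta>n]
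\label{eq:pbw}
\end{equation}
for all $0<s<1$ and all functions $g$ of at most linear growth.
\end{lemma}

\begin{proof}
Regard $\Sigma$ as an alphabet. The {\em content} of a word is the vector $c=(c_x)_{x\in\Sigma}$ that counts its letters. Put $|c|:=\sum_xc_x$, $\langle c\rangle:=\sum_xxc_x$ and $z^c:=\prod_xz_x^{c_x}$. Call the word $x_1\cdots x_n$ {\em stopped} if $\theta\leq n$ on $\{\xi_1=x_1,\dots,\xi_n=x_n\}$, and {\em alive} otherwise.

Let $\mathcal{A}$ be the real algebra with the words as a basis and concatenation as product. It is the direct sum of the finite-dimensional spaces $\mathcal{A}_c$ spanned by the words of content $c$. Let $\mathcal{I}$ be the span of the stopped words. Every extension of a stopped word is stopped, so $\mathcal{I}$ is a right ideal. It is the direct sum of the spaces $\mathcal{I}_c:=\mathcal{I}\cap\mathcal{A}_c$.

The algebra $\mathcal{A}$ is the enveloping algebra of the Lie algebra generated by the letters under $[u,v]=uv-vu$. Choose a basis $\ell_1,\ell_2,\dots$ of this Lie algebra with each $\ell_i$ lying in some $\mathcal{A}_{c(i)}$, $c(i)\neq0$. For a finitely supported sequence $k=(k_i)$ of nonnegative integers, put $\ell^k:=\ell_1^{k_1}\ell_2^{k_2}\cdots$, $|k|:=\sum_ik_i$ and $c[k]:=\sum_ik_ic(i)$. Let $e_i$ denote the $i$th unit sequence. The Poincar\'e--Birkhoff--Witt theorem (see \cite[Chapter 0]{Reutenauer}) gives two facts:
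\begin{enumerate}[(a)]
\item the products $\ell^k$ with $c[k]=c$ form a basis of $\mathcal{A}_c$;
\item $\ell^k\ell_i-\ell^{k+e_i}$ is a linear combination of products $\ell^{k'}$ with $|k'|\leq|k|$.
\end{enumerate}

Order the sequences $k$ first by $|k|$ and then lexicographically. This total order is preserved by adding $e_i$. For $0\neq u\in\mathcal{A}$, let $\lead(u)$ be the largest $k$ for which $\ell^k$ occurs in the expansion of $u$. By (b), $\lead(u\ell_i)=\lead(u)+e_i$. Since $\mathcal{I}$ is a right ideal, the set
\begin{equation*}
\mathcal{K}:=\{\lead(u):0\neq u\in\mathcal{I}\}
\end{equation*}
is closed under increasing any coordinate. By Gaussian elimination, exactly $\dim\mathcal{I}_c$ elements $k\in\mathcal{K}$ have $c[k]=c$. Together with (a), this gives
\begin{equation}
\#\{k\notin\mathcal{K}:c[k]=c\}=\#\{\mbox{alive words of content $c$}\}.
\label{eq:count}
\end{equation}

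Counting dimensions in (a), and then taking logarithms, we also obtain
\begin{equation}
\prod_i\frac{1}{1-z^{c(i)}}=\frac{1}{1-\sum_xz_x},\qquad
\sum_i\sum_{j\geq1}\frac{z^{jc(i)}}{j}=\sum_{n\geq1}\frac{(\sum_xz_x)^n}{n}.
\label{eq:hilbert}
\end{equation}
Take as blocks the pairs $(i,j)$ with $j\geq1$, having length $j|c(i)|$, displacement $j\langle c(i)\rangle$ and weight $p^{jc(i)}/j$. The second identity in \eqref{eq:hilbert} gives \eqref{eq:blocks}. For a configuration $\omega$, put $K_i(\omega):=\sum_jj\,\omega_{(i,j)}$ and $\rho(\omega):=\mathbf{1}_{\{K(\omega)\notin\mathcal{K}\}}$. Then $\rho$ is nonincreasing, and $x(\omega)=\langle c[K(\omega)]\rangle$.

Set $z_x=sp_x$. The variables $K_i(\Pi_s)$ are independent, and they are geometric because
\begin{equation*}
\sE u^{K_i(\Pi_s)}=\exp\Big(\sum_{j\geq1}\frac{z^{jc(i)}}{j}(u^j-1)\Big)=\frac{1-z^{c(i)}}{1-uz^{c(i)}}.
\end{equation*}
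By the first identity in \eqref{eq:hilbert}, $\sP(K(\Pi_s)=k)=(1-s)s^{|c|}p^c$ whenever $c[k]=c$. Now \eqref{eq:pbw} follows from \eqref{eq:count} by summing over $c$.
\end{proof}

Next comes a correlation inequality. For a fixed value of $s$ it is a case of the Harris--FKG inequality, and we start from the usual covariance identity for Poisson processes (see \cite[Chapter 20]{LP}). What we need is that it holds for each coefficient.

\begin{lemma} \label{lem:correlation}
Suppose that each block of a block system carries a mark $w(b)\in[0,a]$, with
\begin{equation}
\sum_{b:\ n(b)=n,\ w(b)=w}\lambda(b)=\frac{\sP(X_n^+\wedge a=w)}{n}\qquad\mbox{for all $n$ and $w$}.
\label{eq:marks}
\end{equation}
Let $\varphi(\omega):=(w(\omega)-a)^+$, and let $\rho$ be nonincreasing and $\{0,1\}$-valued. Then
\begin{equation*}
\frac{\sE[\rho(\Pi_s)\varphi(\Pi_s)]}{1-s}\preceq\frac{\sE\rho(\Pi_s)}{1-s}\,\sE\varphi(\Pi_s).
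\end{equation*}
\end{lemma}

\begin{proof}
We first claim that if $\Pi$ is Poisson with intensity $v\lambda_s$, $0<v\leq1$, and if $\chi:[0,\infty)\to[0,\infty)$ is nondecreasing and constant on $[a,\infty)$, then
\begin{equation}
\sE\chi(w(\Pi))\succeq0.
\label{eq:claim}
\end{equation}
Let $Y$ be compound Poisson with jump measure $v\sum_n(s^n/n)\sP(X_n\in dy)$ on $(0,\infty)$. Truncating the jumps at $a$ does not change $Y\wedge a$, so $\sE\chi(w(\Pi))=\sE\chi(Y)$ by \eqref{eq:marks}. Let $F(dy):=\sE[s^\zeta;\zeta<\infty,X_\zeta\in dy]$. Write $1-(1-z)^v=\sum_{j\geq1}\gamma_jz^j$, where all $\gamma_j\geq0$, and put $F_v:=\sum_j\gamma_jF^{*j}$. This is a power series in $s$ whose coefficients are positive measures on $(0,\infty)$, and its total mass $|F_v|$ is less than $1$. With hats denoting Laplace transforms, \eqref{eq:baxter} gives
\begin{equation*}
\sE e^{-\beta Y}=\bigg(\frac{1-\hat F(0)}{1-\hat F(\beta)}\bigg)^{v}=\frac{1-|F_v|}{1-\hat F_v(\beta)}.
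\end{equation*}
So $Y$ has law $(1-|F_v|)\sum_{j\geq0}F_v^{*j}$, and
\begin{equation*}
\sE\chi(Y)=\chi(0)+\sum_{j\geq0}\iint[\chi(y+y')-\chi(y)]\,F_v^{*j}(dy)\,F_v(dy').
\end{equation*}
This proves \eqref{eq:claim}.

For $0\leq u\leq1$, let $\Pi^0,\Pi^1,\Pi^2$ be independent Poisson processes with intensities $u\lambda_s$, $(1-u)\lambda_s$ and $(1-u)\lambda_s$, and put
\begin{equation*}
\Gamma(u):=\sE[\rho(\Pi^0+\Pi^1)\,\varphi(\Pi^0+\Pi^2)].
\end{equation*}
We must show that $(\Gamma(0)-\Gamma(1))/(1-s)\succeq0$. Write $D_bH(\omega):=H(\omega+b)-H(\omega)$. If $\Pi$ has finite intensity $u\lambda_s$ and $H$ grows at most linearly in the number of points, termwise differentiation gives $\frac{d}{du}\sE H(\Pi)=\sum_b\lambda_s(b)\sE D_bH(\Pi)$. Applying this to each of the three processes and combining the terms, we get
\begin{equation*}
\Gamma'(u)=\sum_b\lambda_s(b)\sE\big[D_b\rho(\Pi^0+\Pi^1)\,D_b\varphi(\Pi^0+\Pi^2)\big].
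\end{equation*}
Consequently,
\begin{multline*}
\frac{\Gamma(0)-\Gamma(1)}{1-s}=\int_0^1\sum_{b,\,\omega^0,\,\omega^1}\lambda_s(b)\cdot\frac{\sP(\Pi^0=\omega^0)\sP(\Pi^1=\omega^1)}{1-s}\\
\times\big(-D_b\rho(\omega^0+\omega^1)\big)\cdot\sE\big[D_b\varphi(\omega^0+\Pi^2)\big]\,du.
\end{multline*}
The first two factors are nonnegative multiples of powers of $s$, since the normalizing constants $(1-s)^u$ and $(1-s)^{1-u}$ cancel the denominator. The third is a nonnegative constant. The fourth is $\sE\chi(w(\Pi^2))$, where
\begin{equation*}
\chi(y)=\big(w(\omega^0)+w(b)+y-a\big)^+-\big(w(\omega^0)+y-a\big)^+,
\end{equation*}
and it has nonnegative coefficients by \eqref{eq:claim}. Tonelli's theorem completes the proof.
\end{proof}

The truncated means enter only through the next lemma. It is an approximate form of Strassen's theorem \cite{Strassen}, which says that bounded nonnegative variables with $A\icv B$ can be coupled so that $\sE[A\,|\,B]\leq B$.

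\begin{lemma} \label{lem:strassen}
Let $W$ and $H$ be nonnegative random variables taking finitely many values, and let $\eps\geq0$. If $\sE(W\wedge c)\leq\sE(H\wedge c)+\eps$ for all $c\geq0$, then $W$ and $H$ can be coupled so that $\sE\big[(\sE[W\,|\,H]-H)^+\big]\leq\eps$.
\end{lemma}

\begin{proof}
Realize $W$ and $H$ as nondecreasing step functions on $(0,1)$. We have $\int_0^uW=\max_{c\geq0}\{\sE(W\wedge c)-(1-u)c\}$, and likewise for $H$. Hence $\int_0^u(W-H)\leq\eps$ for all $u$. The piecewise linear function $R(u):=\max_{0\leq v\leq u}\int_0^v(W-H)$ satisfies $0\leq R'\leq W$ a.e.\ and $R(1)\leq\eps$. Put $W^*:=W-R'$, so that $\int_0^uW^*\leq\int_0^uH$ for all $u$. Taking $u=\sP(H\leq c)$ gives
\begin{equation*}
\sE(W^*\wedge c)\leq\int_0^uW^*+(1-u)c\leq\sE(H\wedge c).
\end{equation*}
By Strassen's theorem there is a new coupling of $W^*$ and $H$ with $\sE[W^*\,|\,H]\leq H$. Adjoin $W$ using its conditional law given $W^*$. Then $(\sE[W\,|\,H]-H)^+\leq\sE[W-W^*\,|\,H]$, which has expectation $R(1)\leq\eps$.
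\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Take the block system and the function $\rho$ of Lemma \ref{lem:pbw}, and let
\begin{equation*}
Q(s):=\frac{\sE\rho(\Pi_s)}{1-s}=\sum_{n\geq0}s^n\sP(\theta>n).
\end{equation*}
For each $n$, Lemma \ref{lem:strassen} applies to the laws of $W=X_n^+\wedge a$ and $H=X_n^-$, with $\eps=\eps_n$. Let $\kappa_n(x,\cdot)$ be the conditional law of $W$ given $H=x^-$ in the resulting coupling. For a block $b$, let $\bar w(b)$ be the mean of $\kappa_{n(b)}(x(b),\cdot)$, and put $y(b):=\max\{x(b)^-,\bar w(b)\}$. By \eqref{eq:blocks},
\begin{equation}
\sE y(\Pi_s)\preceq\sum_{n\geq1}s^n\,\frac{\sE X_n^-+\eps_n}{n}.
\label{eq:y}
\end{equation}

Now split each block $b$ into marked blocks $(b,w)$ with weights $\lambda(b)\kappa_{n(b)}(x(b),\{w\})$. We keep the notation $\Pi_s$ for the marked process, and let $\rho$, $x$ and $y$ ignore the marks. Then \eqref{eq:marks} holds. By \eqref{eq:spitzer}, and because truncating the jumps at $a$ does not affect the minimum of their sum with $a$,
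\begin{equation}
\sE[w(\Pi_s)\wedge a]=(1-s)\sum_{n\geq0}s^nm_n=\sum_{n\geq1}s^n(m_n-m_{n-1}).
\label{eq:w}
\end{equation}

Put $A(\omega):=y(\omega)-w(\omega)$. The Mecke formula \cite[Chapter 4]{LP}, with the sum over marks carried out first, gives
\begin{equation}
\frac{\sE[\rho(\Pi_s)A(\Pi_s)]}{1-s}=\sum_b\lambda_s(b)\big(y(b)-\bar w(b)\big)\frac{\sE\rho(\Pi_s+b)}{1-s}\preceq Q(s)\sE A(\Pi_s).
\label{eq:mecke}
\end{equation}
Here we used $y(b)\geq\bar w(b)$, $\rho(\omega+b)\leq\rho(\omega)$ and \eqref{eq:poisson}. For every configuration,
\begin{equation*}
-x(\omega)-a\leq y(\omega)-a\leq y(\omega)-\big(w(\omega)\wedge a\big)=A(\omega)+\varphi(\omega).
\end{equation*}
Combining this with \eqref{eq:pbw}, \eqref{eq:mecke} and Lemma \ref{lem:correlation}, we obtain
\begin{align*}
\sum_{N\geq0}s^N\sE[-X_N-a;\,\theta>N]
&\preceq\frac{\sE\big[\rho(\Pi_s)\big(A(\Pi_s)+\varphi(\Pi_s)\big)\big]}{1-s}\\
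&\preceq Q(s)\big(\sE y(\Pi_s)-\sE[w(\Pi_s)\wedge a]\big)\\
&\preceq Q(s)\sum_{n\geq1}s^n(d_n-d_{n-1}).
\end{align*}
The last step uses \eqref{eq:y}, \eqref{eq:w}, \eqref{eq:kac} and $Q\succeq0$. Comparing coefficients of $s^N$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regret}]
We use induction on $N$, the case $N=0$ being trivial. Call $(M_N-X_\tau)\wedge a$ the loss of $\tau$. Define a stopping time $\theta\leq\zeta$ by
\begin{equation*}
\theta:=\tau\quad\mbox{on $\{\tau<\zeta,\ Z_\tau\leq a\}$},\qquad\theta:=\zeta\quad\mbox{otherwise}.
\end{equation*}
Let $\Lambda:=(M_N-X_\theta)\wedge a$ on $\{\theta\leq N\}$, and $\Lambda:=a$ on $\{\theta>N\}$.

On $\{\tau\leq\zeta\}$ the loss of $\tau$ is at least $\Lambda$: either $\theta=\tau$, or $Z_\tau>a$ and the loss equals $a$. On $\{\zeta<\tau\}$ we have $\theta=\zeta$ and $Z_\zeta=0$, so the problem starts afresh at time $\zeta$ with horizon $N-\zeta<N$. On this event the induction hypothesis shows that the conditional expected loss of $\tau$ given $\FF_\zeta$ is at least $m_{N-\zeta}-r_{N-\zeta}$, while $\sE[\Lambda\,|\,\FF_\zeta]=m_{N-\zeta}$. Since $r_n\geq 0$, it follows that
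\begin{equation}
\sE[(M_N-X_\tau)\wedge a]\geq\sE\Lambda-\sE[r_{N-\theta};\,\theta\leq N].
\label{eq:reduction}
\end{equation}

On $\{\theta\leq N\}$, let $M'$ and $Z'$ be the values of $M$ and $Z$ at time $N-\theta$ for the walk $(X_{\theta+j}-X_\theta)_{j\geq0}$. Since $Z_\theta\leq a$, the identities \eqref{eq:path1} and \eqref{eq:path2} give
\begin{equation*}
\Lambda=(Z_\theta\vee M')\wedge a=M'\wedge a+(Z_\theta-M')^+=M'\wedge a+Z_N-Z'.
\end{equation*}
On $\{\theta>N\}$ we have $M_N=0$, so that $\Lambda=a=Z_N-(-X_N-a)$. Take expectations and substitute in \eqref{eq:reduction}. The result is
\begin{equation*}
\sE[(M_N-X_\tau)\wedge a]-m_N+r_N\geq d_N-\sE[d_{N-\theta};\,\theta\leq N]-\sE[-X_N-a;\,\theta>N].
\end{equation*}
Because $d_0=0$, the first two terms on the right add up to the right side of \eqref{eq:key}. So \eqref{eq:regret} follows from Lemma \ref{lem:key}.

It remains to remove the temporary assumptions. For any filtration of the kind allowed, $(Z_n)$ is a Markov chain, and the conditional expected loss from stopping at time $n$ is a function of $(n,Z_n)$. By backward induction, the minimal expected loss is attained by a stopping time of the natural filtration. Thus, for finitely valued steps, \eqref{eq:regret} holds for every such filtration. For general steps, choose finitely valued Borel functions $\phi_k$ with $\phi_k(x)\to x$ for all $x$. Apply \eqref{eq:regret}, with the given filtration and the given $\tau$, to the walk $X^{(k)}$ with steps $\phi_k(\xi_j)$. On $[0,a]$ its truncated means differ from $\mu_n$ by at most $\sE(|X_n^{(k)}-X_n|\wedge2a)$. Hence both sides of \eqref{eq:regret} converge as $k\to\infty$, by bounded convergence.
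\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}(ii) and (iii)]
Under the hypothesis of (ii), $r_N=0$ for every $a$, so (ii) follows from Proposition \ref{prop:regret}. In (iii), the truncated means of the sampled walk are $\mu_{jk}$, so sufficiency follows from (i) and (ii). For necessity take $m=1$. The two constant rules then miss the maximum by $X_k^+$ and $X_k^-$, and comparing them gives the required sign of $\mu_k$.
\end{proof}

\section{The case of a L\'evy process} \label{sec:levy}

Let $X$ now be a L\'evy process with right-continuous paths having left limits. Its triplet $(\gamma,\sigma^2,\nu)$ is taken with respect to the truncation function $y\mathbf{1}_{\{|y|<1\}}$. Stopping times refer to any filtration $\{\FF_t\}$ to which $X$ is adapted and for which $X_t-X_s$ is independent of $\FF_s$ when $s\leq t$. As before $Z_t:=M_t-X_t$, and this variable has the law of $\sup_{s\leq t}(-X_s)$.

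\subsection{Arbitrary L\'evy measure}

\begin{theorem} \label{thm:levy}
Let $X$ be any L\'evy process, and let $T>0$.
\begin{enumerate}[(i)]
\item If $\mu_t\geq0$ for all $t\leq T$, then $\tau\equiv T$ is universally optimal.
\item If $\mu_t\leq0$ for all $t\leq T$, then $\tau\equiv 0$ is universally optimal.
\item The hypothesis of (i) (resp.\ (ii)) holds if and only if stopping at the last step (resp.\ at once) is universally optimal for each of the walks $(X_{jh})_{0\leq j\leq m}$ with $h>0$ and $mh\leq T$.
\item The rule $\tau\equiv t$ is universally optimal for the horizon $t$, for every $t\leq T$, if and only if $Z_t\icv M_t$ for every $t\leq T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau\leq T$ be a stopping time, and put $h:=2^{-k}T$ and $\tau_k:=h\lceil\tau/h\rceil$. Then $\tau_k/h$ is a stopping time for $\{\FF_{jh}\}$. By right-continuity, $X_{\tau_k}\to X_\tau$ and $\max_{j\leq2^k}X_{jh}\to M_T$ as $k\to\infty$. Parts (i) and (ii) follow by applying Theorem \ref{thm:walk} to the walk $(X_{jh})$ with the reward $-(x\wedge a)$, and using bounded convergence. Part (iii) is proved as in discrete time. In (iv), necessity is clear. For sufficiency, the proof of Theorem \ref{thm:exact} applies without change to the finitely valued stopping time $\tau_k$, and we let $k\to\infty$.
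\end{proof}

The next result is proved in \cite[Section 3]{A2} for bounded continuous $f$. For general $f\in\CC$ and infinite $\nu$, it is proved there under the extra assumption that $\nu(E)\geq\nu(-E)$ for all Borel subsets $E$ of some interval $(0,\eps)$.

\begin{corollary} \label{cor:skew}
Suppose that $\nu\big((y,\infty)\big)\geq\nu\big((-\infty,-y)\big)$ for all $y>0$, and that
\begin{equation*}
\gamma\geq\liminf_{\delta\downarrow0}\int_{\delta<|y|<1}y\,\nu(dy).
\end{equation*}
Then $\tau\equiv T$ is universally optimal. If instead $-X$ satisfies these conditions, then $\tau\equiv0$ is universally optimal.
\end{corollary}

\begin{proof}
Choose $\delta_k\downarrow0$ along which the lower limit is attained, and let $L_k$ be the corresponding integrals. The process $X^{(k)}$ with triplet $(\gamma\vee L_k,\sigma^2,\nu|_{\{|y|>\delta_k\}})$ is the independent sum of a nonnegative drift, a Brownian motion, and a compound Poisson process whose jumps stochastically dominate their negatives. So $X_t^{(k)}\gst-X_t^{(k)}$, and the truncated means of $X^{(k)}$ are nonnegative. Since $\gamma\vee L_k\to\gamma$, we have $X_t^{(k)}\to X_t$ in law, and therefore $\mu_t\geq0$. Replacing $X$ by $-X$ changes the sign of $\mu_t$.
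\end{proof}

\begin{corollary} \label{cor:stable}
Let $X_t=S_t+dt$, where $S$ is a nonzero strictly stable process of index $\alpha\in(0,2]$, and let $p:=\sP(S_1>0)$. If $p\geq1/2$ and $d\geq0$, then $\tau\equiv T$ is universally optimal. If $p\leq1/2$ and $d\leq0$, then $\tau\equiv0$ is universally optimal. In particular, the bang-bang principle holds for every strictly stable process.
\end{corollary}

\begin{proof}
The truncated means increase with $d$. By scaling and reflection, it therefore suffices to show that $S_1^-\icv S_1^+$ when $p\geq1/2$. This is clear if $p=1$, and also if $p=1/2$, when $S$ is symmetric. Let $1/2<p<1$. We use a factorization of the kind studied by Zolotarev \cite[Chapter 3]{Zolotarev}. By \cite[Section 2.6]{Zolotarev}, after multiplying $S$ by a positive constant,
\begin{equation*}
\sE[S_1^z;S_1>0]=\frac{\sin\pi pz}{\sin\pi z}\cdot\frac{\Gamma(1-z/\alpha)}{\Gamma(1-z)},\qquad-1<\operatorname{Re}z<\alpha,
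\end{equation*}
and the same formula holds for $-S_1$ with $1-p$ in place of $p$. Put $c:=(1-p)/p\in(0,1)$. Let $U\geq0$ be independent of $S$, with an atom of mass $1-c$ at $0$ and density
\begin{equation*}
\frac{\sin\pi c}{\pi(u^2+2u\cos\pi c+1)},\qquad u>0.
\end{equation*}
A classical integral gives $\sE[U^z;U>0]=\sin(\pi cz)/\sin(\pi z)$ for $|\operatorname{Re}z|<1$. Comparing Mellin transforms, we see that $S_1^-$ has the law of $U^pS_1^+$. Moreover $\sE U^p=\sin(\pi(1-p))/\sin(\pi p)=1$. By Jensen's inequality, $\sE(S_1^-\wedge a)\leq\sE(S_1^+\wedge a)$ for all $a>0$.
\end{proof}

\begin{remark}
For $1<\alpha<2$, we have $p>1/2$ exactly when the L\'evy measure is heavier on the {\em negative} half-line. So in this range one should wait when the jumps are skewed downward and stop at once when they are skewed upward, which is the reverse of the pattern in Corollary \ref{cor:skew}.
\end{remark}

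\subsection{The case of one-sided jumps}

The phenomenon in the last remark does not depend on stability.

\begin{theorem} \label{thm:one-sided}
Let $X$ be a L\'evy process, and let $T>0$.
\begin{enumerate}[(i)]
\item If $X$ has no negative jumps, then $\tau\equiv0$ is universally optimal if and only if $\sE X_1\leq0$.
\item If $X$ has no positive jumps, then $\tau\equiv T$ is universally optimal if and only if $\sE X_1\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For necessity, compare the rules $\tau\equiv 0$ and $\tau\equiv T$ for $f(x)=-x$, noting that $\sE Z_T<\infty$ in case (i) and $\sE M_T<\infty$ in case (ii). Sufficiency in (ii) follows from (i). Indeed, applying (i) to $-X$ with horizon $t$ gives $Z_t\icv M_t$ for every $t$, and Theorem \ref{thm:levy}(iv) applies.

Assume, then, that $X$ has no negative jumps, that $\sE X_1\leq0$, and that $X$ is not deterministic. The L\'evy--Khintchine formula can be written as
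\begin{equation}
\psi(\beta):=\log\sE e^{-\beta X_1}=\beta^2\Big(\frac{\sigma^2}{2}+\int_0^\infty e^{-\beta y}J(y)\,dy\Big),\qquad\beta>0,
\label{eq:psi}
\end{equation}
where $J(y):=-\sE X_1+\int(x-y)^+\nu(dx)$. The function $J$ is nonnegative, nonincreasing and integrable on $(0,1)$.

Fix $q>0$, and let $\Phi>0$ solve $\psi(\Phi)=q$. Write $M$ and $Z$ for the values of $M_t$ and $Z_t$ at an independent exponential time of rate $q$, and let $T_y:=\inf\{t:X_t<-y\}$. We use the following standard facts \cite[Sections VI.2 and VII.1]{Bertoin}. The variables $M$ and $Z$ are independent; $X_{T_y}=-y$ on $\{T_y<\infty\}$; and, for $0<\beta<\Phi$,
\begin{equation}
\sE e^{-qT_y}=e^{-\Phi y},\qquad\sE e^{-\beta Z}=\frac{\Phi}{\Phi+\beta},\qquad\sE e^{-\beta M}=\frac{q(\Phi-\beta)}{\Phi\,(q-\psi(\beta))}.
\label{eq:wh}
\end{equation}
Define locally finite measures on $[0,\infty)$ by
\begin{equation*}
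\eta_t(dx):=\int_0^\infty J(y)\sP(y+X_t\in dx,\ t<T_y)\,dy,\qquad\eta:=\int_0^\infty e^{-qt}\eta_t\,dt.
\end{equation*}
By the strong Markov property at $T_y$, and then by \eqref{eq:psi},
\begin{equation*}
\hat\eta(\beta)=\int_0^\infty J(y)\,\frac{e^{-\beta y}-e^{-\Phi y}}{q-\psi(\beta)}\,dy=\frac{\psi(\beta)/\beta^2-q/\Phi^2}{q-\psi(\beta)}.
\end{equation*}
With \eqref{eq:wh}, this gives $\beta^{-2}(\sE e^{-\beta M}-\sE e^{-\beta Z})=\hat\eta(\beta)\sE e^{-\beta Z}$. Hence the convolution of $\eta$ with the law of $Z$ has density $a\mapsto\sE(a-M)^+-\sE(a-Z)^+$.

Let $f\in\CC$ be twice continuously differentiable with compact support in $[0,\infty)$. It suffices to treat such $f$, since they approximate each function $(a-x)^+$ uniformly. Put
\begin{equation*}
g(t,x):=\int f''(x+y)\,\eta_t(dy)\geq0.
\end{equation*}
This function is continuous in $x$, and is bounded by $\|f''\|_\infty\int_0^1J+J(1)\|f''\|_1$. Integrating $f''(w+a)$ against the density just found yields
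\begin{equation}
\sE f(w+M)=\sE f(w+Z)+\int_0^\infty e^{-qt}\sE g(t,w+Z)\,dt,\qquad w\geq0.
\label{eq:transfer}
\end{equation}
Let $Z_t^z:=Z_t+(z-M_t)^+$ for $z\geq 0$, and define
\begin{equation*}
G(t,z):=\sE f(z\vee M_t),\qquad V(t,z):=\sE f(Z_t^z)+\int_0^t\sE g(u,Z_{t-u}^z)\,du.
\end{equation*}
Both are continuous in $t$, by dominated convergence. We claim that
\begin{equation}
V(t,z)\geq G(t,z)\quad\mbox{and}\quad V(t,0)=G(t,0)\qquad\mbox{for all $t,z\geq0$}.
\label{eq:majorant}
\end{equation}

Put $W:=(z-M)^+$, and let $M'$ be an independent copy of $M$. Since $W$ is independent of $Z$, \eqref{eq:transfer} gives
\begin{align*}
&q\int_0^\infty e^{-qt}[V(t,z)-G(t,z)]\,dt=\sE f(W+M')-\sE f(W+M)\\
&\qquad=-\int_0^\infty\!\!\int_0^\infty f''(x+y)\Cov\big(\mathbf{1}_{\{W>x\}},\mathbf{1}_{\{M>y\}}\big)\,dy\,dx\\
&\qquad=\int_0^z\!\!\int_0^\infty f''(x+y)\sP\big(M\leq y\wedge(z-x)\big)\sP\big(M>y\vee(z-x)\big)\,dy\,dx.
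\end{align*}
The second equality is Hoeffding's covariance formula; it follows from the identity $f(w+m)-f(w)-f(m)+f(0)=\int_0^w\!\int_0^mf''(x+y)\,dy\,dx$. As a function of $q$, $q^{-1}\sP(M\leq u)$ is the Laplace transform of $t\mapsto\sP(M_t\leq u)$, and $\sP(M>v)$ is the Laplace transform of the law of the first passage time above $v$. So $V(\cdot,z)-G(\cdot,z)$ has the same Laplace transform as a nonnegative function, which vanishes when $z=0$. Uniqueness of Laplace transforms and continuity in $t$ give \eqref{eq:majorant}.

Finally, let $\tau\leq T$ be a finitely valued stopping time. By the Markov property, \eqref{eq:majorant} and $g\geq 0$,
\begin{align*}
\sE f(M_T-X_\tau)&=\sE G(T-\tau,Z_\tau)\leq\sE V(T-\tau,Z_\tau)\\
&=\sE\Big[f(Z_T)+\int_\tau^Tg(T-t,Z_t)\,dt\Big]\leq V(T,0)=\sE f(M_T).
\end{align*}
A general $\tau$ is approximated from above, as in the proof of Theorem \ref{thm:levy}.
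\end{proof}

\begin{remark}
Let $X_t=P_t-t$, where $P$ is a Poisson process of rate $1$. By Theorem \ref{thm:one-sided}, stopping at once is universally optimal for every horizon. On the other hand, $\mu_{0.9}(a)=a(1-2e^{-0.9})>0$ for $0<a\leq0.1$, so this optimality is lost when the process is sampled at intervals of length $0.9$. The converse in Theorem \ref{thm:levy}(iii) therefore does require the sampled walks.
\end{remark}

\begin{question}
For a single process, without sampling, Theorems \ref{thm:exact} and \ref{thm:levy}(iv) characterize the universal optimality of waiting until the end. For stopping at once we have such a characterization only in the setting of Theorem \ref{thm:one-sided}(i). Is there an explicit one in general?
\end{question}

\end{document}
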